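\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathsf L}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{On product-one sequences over finite subsets of infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group and $G_0\subseteq G$ a finite subset. If $G$ is infinite dihedral, then, by a theorem of Fadinger and Zhong, the monoid of product-one sequences over $G_0$ is $v$-noetherian and has finite catenary degree. We determine the exact range of this theorem among groups satisfying the Tits alternative, and in particular among linear groups. The classification for the $v$-noetherian property does not extend to arbitrary groups. We also show that the Structure Theorem for Sets of Lengths fails over a finite subset of the infinite dihedral group.
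\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group and $G_0$ a subset of $G$. Finite multisets of elements of $G_0$ are called sequences over $G_0$, and such a sequence is product-one if its terms multiply to the identity in at least one order. The product-one sequences form a commutative monoid $\B(G_0)$, which is a Krull monoid when $G$ is abelian.

For finite non-abelian groups, these monoids have been studied in connection with invariant theory and factorization theory \cite{CDG,Oh20,GGOZ}. Recent work treats the isomorphism problem \cite{GO}, the catenary degree \cite{Oh26}, and the related monoids of plus-minus weighted zero-sum sequences \cite{FGRZ,GK}. The study of infinite non-abelian groups was begun by Fadinger and Zhong \cite{FZ}. For finite subsets of the infinite dihedral group $D_\infty$, they proved that $\B(G_0)$ is $v$-noetherian, has nonempty conductor and finite catenary degree, and that its unions of sets of lengths are almost arithmetical progressions. They also characterized tameness and local tameness \cite[Theorem 5.1]{FZ}. We know of no later extension of this theorem.

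We show that its range is governed by one invariant. Let $\delta(G)$ be the least number of generalized dihedral factors needed to embed each finitely generated subgroup of $G$ into a direct product whose remaining factor has torsion commutator subgroup. In Section \ref{3}, we characterize tameness for all groups and establish the algebraic properties above when $\delta(G)\le2$ (Proposition \ref{tame} and Theorem \ref{alg}). In Section \ref{4}, we establish the arithmetic ones when $\delta(G)\le1$ (Theorem \ref{arith} and Proposition \ref{unions}). The statements of \cite[Theorem 5.1]{FZ} on weakly Krull monoids and on accepted elasticity are not extended here.

Section \ref{5} contains the main result (Theorem \ref{main}). For a group satisfying the Tits alternative, all $\B(G_0)$ with $G_0$ finite are $v$-noetherian if and only if $\delta(G)\le2$. In that case, they all have finite catenary degree if and only if $\delta(G)\le1$, and they all satisfy the Structure Theorem for Sets of Lengths if and only if $\delta(G)=0$. Some hypothesis on $G$ is necessary (Theorem \ref{monster}).

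\section{Preliminaries}\label{2}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and we order $\Z^s$ componentwise.

\smallskip\noindent\textbf{Monoids.}
We follow \cite{GHK}, but use additive notation. Let $H\subseteq\N_0^s$ be a submonoid, with quotient group $\mathsf q(H)$, complete integral closure $\widehat H$, and set of atoms $\A(H)$. We say that $a$ \emph{divides} $b$ if $b-a\in H$. Put $(H:X)=\{y\in\mathsf q(H):y+X\subseteq H\}$. Then $H$ is \emph{$v$-noetherian} if and only if every $X\subseteq H$ has a finite subset $X_0$ with $(H:X_0)=(H:X)$ \cite[Proposition 2.1.10]{GHK}.

The set of lengths of factorizations of $a$ is $\LL(a)$, and $\Delta(H)$ is the set of all differences of consecutive elements of sets of lengths. The union of the sets of lengths containing $k$ is $\mathcal U_k(H)$, its supremum is $\rho_k(H)$, and $\rho(H)=\sup_k\rho_k(H)/k$. The distance of two factorizations is the larger of their lengths after cancelling common atoms. The \emph{catenary degree} $\mathsf c(H)$ is the least $N$ such that any two factorizations of an element are joined by a chain with successive distances at most $N$. For an atom $u$, $\mathsf t(H,u)$ is the least $N$ such that every factorization of an element divisible by $u$ is within distance $N$ of one containing $u$. The monoid is \emph{locally tame} if these numbers are finite, and \emph{tame} if they are bounded.

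We denote by $\omega(H,a)$ the least $N$ such that, whenever $a$ divides a sum of elements of $H$, it divides a subsum with at most $N$ summands. Its supremum over the atoms is $\omega(H)$. The function $\omega(H,\cdot)$ is subadditive, and $\mathsf t(H,u)\le\rho_{\omega(H,u)}(H)$. We use the following known facts.
\begin{itemize}
\item If $H$ is $v$-noetherian, then $\omega(H,a)<\infty$ for all $a\in H$ \cite[Theorem 4.2]{GH}. If $H$ is tame, then $\omega(H)<\infty$.
\item If $H$ is finitely generated, then it is $v$-noetherian and tame, and it satisfies the \emph{Structure Theorem for Sets of Lengths}: its sets of lengths are almost arithmetical multiprogressions with a common bound and with differences in a finite set \cite[Chapters 2--4]{GHK}.
\end{itemize}
The Structure Theorem yields $d,M\in\N$ such that, for every set of lengths $L$,
\begin{equation}\label{st}
(L+d\Z)\cap[\min L+M,\max L-M]\subseteq L .
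\end{equation}
In particular, it implies that $\Delta(H)$ is finite. An \emph{almost arithmetical progression} (AAP) with difference $d$ and bound $M$ is a subset of a residue class modulo $d$ that consists of a nonempty progression with difference $d$ and some integers within distance $M$ of it.

Let $U,V\in H$, $S\in\Z^s$, and $k,l\in\N_0$, and suppose that $\omega(H,U)<\infty$. Then
\begin{equation}\label{om}
S+kU\in H\ \text{ and }\ S+lV\in H\quad\Longrightarrow\quad S+k\,\omega(H,U)V\in H .
\end{equation}
Indeed, $kU$ divides $(S+kU)+V+\dots+V$, and $\omega(H,kU)\le k\,\omega(H,U)$.

\smallskip\noindent\textbf{Monoids of product-one sequences.}
The free abelian monoid $\F(G_0)$ of sequences is also written additively, and $[g]$ is the sequence with the single term $g$. For $S\in\F(G_0)$, let $|S|$ be its number of terms, $\supp(S)$ its set of terms, and $\pi(S)$ the set of products of its terms in all possible orders. Thus $\B(G_0)=\{S:1\in\pi(S)\}$. A cyclic shift of an ordering with product one again has product one.

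The set $G_0$ is \emph{condensed} if each of its elements occurs in a member of $\B(G_0)$. It then generates $\langle G_0\rangle$ as a monoid. Passing to the largest condensed subset does not change $\B(G_0)$. If $G_0$ is finite and condensed, then
\[
\B(G_0)^*:=\{S\in\F(G_0):\pi(S)\subseteq\langle G_0\rangle'\}=\mathsf q(\B(G_0))\cap\F(G_0)
\]
is a finitely generated Krull monoid \cite[Proposition 3.3 and Theorem 3.11]{FZ}. By the proof of \cite[Lemma 3.2]{FZ}, all $U,B\in\B(G_0)$ satisfy
\begin{equation}\label{div}
\supp(U)\subseteq\supp(B)\quad\Longrightarrow\quad U\text{ divides }|U|B .
\end{equation}

\smallskip\noindent\textbf{Groups.}
Let $\delta(G)$ be the least $d\in\N_0$ such that every finitely generated subgroup of $G$ embeds into a group
\[
K\times D_1\times\dots\times D_d,\qquad D_i=A_i\rtimes\{\pm1\},
\]
where $K'$ is torsion, $A_i$ is torsion-free abelian, and $-1$ acts by inversion. If there is no such $d$, put $\delta(G)=\infty$. Thus $\delta(G)=0$ if and only if $G'$ is torsion. We have $\delta(G)\le1$ for virtually cyclic groups, generalized dihedral groups, the Klein bottle group, and their direct products with abelian groups or torsion groups.

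For a subgroup $N$, put $N_\Q=(N/N')\otimes\Q$, and let $\bar g\in N_\Q$ be the image of $g\in N$. The normalizer of $N$ acts on $N_\Q$ by $x\bar g=\overline{xgx^{-1}}$.

\section{Algebraic properties of $\B(G_0)$}\label{3}

For a subgroup $\Lambda\subseteq\Z^s$, the monoid $\Lambda^+=\Lambda\cap\N_0^s$ is finitely generated by Dickson's Lemma. We call a set $b+\Lambda^+$ with $b\in\N_0^s$ a \emph{cell}.

\begin{lemma}\label{cell}
Let $H\subseteq\N_0^s$ be a submonoid.
\begin{enumerate}
\item If $m\in\N$ and $Y\subseteq\Lambda^+$ satisfies $Y+m\Lambda^+\subseteq Y$, then $Y$ is a finite union of cells $b+m\Lambda^+$.
\item If every infinite sequence in $H$ has an infinite subsequence lying in one cell contained in $H$, then $H$ is a finite union of cells.
\item If $H$ is a finite union of cells, then $H$ is $v$-noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take for $b$ the minimal elements of $Y$ in each class of $\Lambda/m\Lambda$.

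2. Enumerate the cells contained in $H$. If finitely many never cover $H$, choose $S_n\in H$ outside the first $n$ of them. This contradicts the hypothesis.

3. Otherwise we can recursively choose $x_j\in H$ and $y_j\in\mathsf q(H)$ such that $y_j+x_i\in H$ for $i<j$, but $y_j+x_j\notin H$. By Ramsey's Theorem and Dickson's Lemma, there are $i<j<k$ such that $x_i\le x_j$ and $y_j+x_i$, $y_k+x_i$, $y_k+x_j$ lie in one cell $b+\Lambda^+\subseteq H$. Then $x_j-x_i\in\Lambda^+$, so $y_j+x_j$ lies in this cell, a contradiction.
\end{proof}

\begin{proposition}\label{tame}
Let $G_0$ be a finite condensed subset of any group, and let $H=\B(G_0)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is finitely generated.
\item[(b)] $H$ is tame.
\item[(c)] $\omega(H)<\infty$.
\item[(d)] Every element of $\B(G_0)^*$ has a positive multiple in $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
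Fix $B\in H$ with support $G_0$. We know that (a) $\Rightarrow$ (b) $\Rightarrow$ (c). Under (c), every atom divides $\omega(H)B$ by \eqref{div}, which gives (a). Under (d), we have $m\B(G_0)^*\subseteq H$ for some $m$, and (a) follows from Lemma \ref{cell}.1.

Suppose that (a) holds and that $T\in\B(G_0)^*$ has no positive multiple in $H$. By \eqref{div}, $T+rB\in H$ for large $r\in\N$. The cone spanned by $H$ is rational and polyhedral, so the least real $r\ge0$ for which it contains $T+rB$ is positive and rational. Some $B'=n(T+rB)$ lies in $H$, and its support is $G_0$. Now $|B|B'-B\in H$ contradicts the minimality of $r$.
\end{proof}

The next proof develops the observation of \cite{FZ} that a product-one sequence over $D_\infty$ containing a reflection remains product-one when a term is added twice.

\begin{theorem}\label{alg}
Let $G$ be a group with $\delta(G)\le2$, let $G_0\subseteq G$ be finite and condensed, and let $H=\B(G_0)$. Then $H$ is a finite union of cells, and hence $v$-noetherian. Moreover, $(H:\widehat H)\ne\emptyset$, and $\widehat H=\B(G_0)^*$ is a finitely generated Krull monoid.
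\end{theorem}

\begin{proof}
We may assume that $G\subseteq K\times D_1\times D_2$. Let $\chi_i\colon G\to\{\pm1\}$ be the sign of the $D_i$-component. The torsion elements of $K$ form a normal subgroup with torsion-free abelian quotient $\overline K$. For $I\subseteq\{1,2\}$, let $G_I$ be the common kernel of the $\chi_i$ with $i\notin I$. The projection $G_I\to\overline K\times\prod_{i\notin I}A_i$ induces a homomorphism on $\Z^{G_0\cap G_I}$. Let $\Lambda_I\subseteq\Z^{G_0}$ be its kernel. Let $H_I$ consist of those $S\in H$ for which $I$ is the set of all $i$ such that $\chi_i$ takes the value $-1$ on $\supp(S)$. Then $H_I\subseteq\Lambda_I^+$. We claim that there is $m\in\N$ with
\begin{equation}\label{abs}
H_I+m\Lambda_I^+\subseteq H_I\quad\text{for all }I .
\end{equation}

Let $T$ be one of the finitely many generators of $\Lambda_I^+$, and let $g\in\pi(T)$. Then $g^e\in\prod_{i\in I}A_i$ for some $e\in\N$. Order $S\in H_I$ with product one. The signs of the partial products form a subset of $\{\pm1\}^I$ on which no coordinate is constant. Since $|I|\le2$, this subset contains two opposite vectors. Hence some block of consecutive terms (empty if $I=\emptyset$) has a product $w$ with $\chi_i(w)=-1$ for all $i\in I$. Since $g^ewg^e=w$, we get $S+2eT\in H_I$. This proves \eqref{abs}, and Lemma \ref{cell} gives the first assertion.

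Let $B\in H$ have support $G_0$, say $B\in H_I$. Then $\B(G_0)^*\subseteq\Lambda_I^+$. Let $T_1,\dots,T_r$ generate $\B(G_0)^*$, and choose $T_j'\in H$ with $T_j+T_j'\in H$. Write any $T\in\B(G_0)^*$ as $mT_0+\sum n_jT_j$ with $T_0\in\B(G_0)^*$ and $0\le n_j<m$. Then
\[
B+m\sum T_j'+T=(B+mT_0)+\sum n_j(T_j+T_j')+\sum(m-n_j)T_j'\in H .
\]
Thus $(H:\B(G_0)^*)\neq\emptyset$ and $\B(G_0)^*\subseteq\widehat H$. Equality holds because $\B(G_0)^*$ is Krull.
\end{proof}

\section{Arithmetic properties of $\B(G_0)$}\label{4}

\begin{theorem}\label{arith}
Let $G$ be a group with $\delta(G)\le1$, let $G_0\subseteq G$ be finite, and let $H=\B(G_0)$.
\begin{enumerate}
\item We have $\mathsf c(H)<\infty$, and hence $\Delta(H)$ is finite.
\item Let $G_\infty$ be the set of elements of $G_0$ whose multiplicity in atoms is unbounded. The following are equivalent.
\begin{enumerate}
\item $H$ is locally tame.
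\item $\B(G_\infty)=\{0\}$.
\item $\rho(H)<\infty$.
\item $\rho_k(H)<\infty$ for all $k$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of the previous proof, with $G\subseteq K\times D_1$. Let $\nu(S)$ count the terms of $S$ of sign $-1$, and put $H_0=H_\emptyset$, $P=H\setminus H_0$, and $Q=m\Lambda_{\{1\}}^+$. By \eqref{abs} and Lemma \ref{cell}.1, $H_0$ is finitely generated and $P=E+Q$ for a finite set $E\subseteq P$. Also $mH\subseteq Q$, and $q-q'\in Q$ whenever $q'\le q$ lie in $Q$. For $S\in\F(G_0)$ put
\[
\lambda(S)=\nu(S)+\sum_{h\in\A(H_0)}\max\{n:nh\le S\}.
\]
There is a constant $c$ with $\lambda(S)\le\lambda(S+T)\le\lambda(S)+c|T|$, and $\max\LL(S)\le\lambda(S)$ for $S\in H$.

\smallskip\noindent\textbf{Claim A.} \emph{$\lambda$ is bounded on $\A(H)$.}

Let $b+q$ be an atom, with $b\in E$ and $q\in Q$. Then no nonzero element of $Q\cap H$ is $\le q$. In particular, $mh\not\le q$ for all $h\in\A(H_0)$. To bound $\nu(q)$, it suffices to show that each generator $T$ of $Q$ with $\nu(T)>0$ has a positive multiple in $H$. Write $T=[r]+T'$ with $\chi_1(r)=-1$, and take $w\in\pi(T')$. Then $(rw)^e\in A_1$ for some $e\in\N$. Since $wr=r^{-1}(rw)r$, we get $(rw)^e(wr)^e=1$, so $2eT\in H$.

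\smallskip\noindent\textbf{Claim B.} \emph{For all large $N$, every sum $a$ of two atoms with $\max\LL(a)>N$ has a length in $[3,N]$.}

If one of the atoms lies in $H_0$, then $\lambda(a)$ is bounded by Claim A. So let them be $U_i=b_i+q_i$ with $b_i\in E$ and $q_i\in Q$. If $\lambda(a)$ is large, then $mh\le q_1+q_2$ for some $h\in\A(H_0)$. Write $q_2$ as a sum of generators of $Q$. Some subsum $q'$ of at most $|mh|$ of them satisfies $mh\le q_1+q'$. Then
\[
a=(U_1+q'-mh)+(U_2-q')+mh
\]
is a sum of three nonzero elements of $H$. On each of them $\lambda$ is bounded independently of $a$, which proves the claim.

\smallskip
1. Take $N$ as in Claim B with $N\ge\omega(H,b)$ for all $b\in E\cup\A(H_0)$. This is possible by Theorem \ref{alg}. We show by induction on $|a|$ that any two factorizations $z,z'$ of $a$ are joined by an $N$-chain. By induction, this holds if they share an atom. We may assume that $|z|>N$ and then, by Claim B, that $|z'|\ge3$.

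Either $z'$ contains an atom $b\in H_0$, or it contains two atoms $b+q,U\in P$ with $b\in E$ and $q\in Q$, in which case $q+U\in P$. In both cases $b$ divides a proper subsum of $z'$. It also divides a proper subsum of $z$, since $|z|>N$. Refactor both subsums so that they contain a fixed atom dividing $b$. The two new factorizations share an atom with each other, and with $z$ and $z'$ respectively.

2. Under (b), the number of terms outside $G_\infty$ is positive and bounded on atoms, which gives (c). Clearly (c) implies (d), and (d) implies (a) since $\mathsf t(H,u)\le\rho_{\omega(H,u)}(H)$.

Suppose that (a) holds and (b) fails. By Claim A, $\B(G_\infty)\subseteq H_0$. Taking sums of $|G_\infty|$ suitable atoms, we obtain $S_n\in H$ with $\min\LL(S_n)$ bounded and $\lambda(S_n)\to\infty$. For any such sequence, $\nu(S_n)$ is bounded. Choose one with $\nu(S_n)$ constant and as small as possible. By Claim A, a shortest factorization of $S_n$ contains two atoms from $P$ when $n$ is large. As above, a fixed $b\in E$ then divides infinitely many $S_n$. By local tameness, $\min\LL(S_n-b)$ is bounded for these $n$. This contradicts minimality.
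\end{proof}

\begin{proposition}\label{unions}
Let $\delta(G)\le2$, let $G_0\subseteq G$ be finite, and suppose that $H=\B(G_0)$ has $\Delta(H)\ne\emptyset$. There is $M$ such that, for all large $k$, the set $\mathcal U_k(H)$ is an AAP with difference $d=\min\Delta(H)$ and bound $M$.
\end{proposition}

\begin{proof}
A subset of $\N_0^s$ is semilinear if it is a finite union of translates of finitely generated monoids. These are exactly the sets definable in Presburger arithmetic \cite{GS}, and a semilinear set generates a semilinear monoid. By Theorem \ref{alg}, $H$ is semilinear. Hence so are $\A(H)$, the monoid generated by $\A(H)\times\{1\}$, and the monoid $W=\{(k,l):k,l\in\LL(a)\text{ for some }a\in H\}$.

Write $W=\bigcup(b_i+W_i)$ with finitely generated monoids $W_i$, and let $W'$ be generated by all $b_i$ and $W_i$. Then $\sum b_i+W'\subseteq W\subseteq W'$. Let $\mathcal C$ be the cone spanned by $W'$. Being finitely generated, $W'$ contains a translate of $\mathsf q(W)\cap\mathcal C$, and hence so does $W$. Since $d=\gcd\Delta(H)$, we have $\mathsf q(W)=\{(k,l):k\equiv l\bmod d\}$. Let $0\le\beta<1<\gamma\le\infty$ be the extreme slopes of $\mathcal C$. Then, for some $M$ and all large $k$,
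\[
(k+d\Z)\cap[\beta k+M,\gamma k-M]\subseteq\mathcal U_k(H)\subseteq(k+d\Z)\cap[\beta k,\gamma k].\qedhere
\]
\end{proof}

The next two examples show that Theorem \ref{arith}.1 fails for $D_\infty\times D_\infty$, and that the Structure Theorem fails for $D_\infty$.

\begin{example}\label{ex2}
Suppose that $s,t\in G$ normalize a subgroup $\Z^2$ and act on it by $(i,j)\mapsto(-i,j)$ and $(i,j)\mapsto(i,-j)$, respectively. Put $p=(1,1)$, $q=(1,-2)$, $r=(-2,1)$, and $C_y=[y]+[y^{-1}]$. Then, for $n\in\N$,
\[
S=C_s+C_t+8n[p]+2n[q]+2n[r]\quad\text{has}\quad\LL(S)=\{2,2n+1\}.
\]
\end{example}

\begin{proof}
The only atom over $\{p,q,r\}$ is $V=[p]+[q]+[r]$. The action on $\Z^2$ shows that, in any factorization, both terms of $C_s$ lie in the same atom, and likewise for $C_t$.

Suppose that these atoms are distinct, say $C_s+T_1$ and $C_t+T_2$. The sums of $T_1$ and $T_2$ lie on the first and second axis, so they are $(6n,0)$ and $(0,6n)$. This forces $T_1=4n[p]+2n[q]$ and $T_2=4n[p]+2n[r]$, so the length is $2$. This factorization exists, as one sees by cutting each $T_i$ into equal halves.

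Otherwise, the atom containing $C_s+C_t$ is $W+jV$ with $j\ge0$, where $W=C_s+C_t+6n[p]$. Since $st$ inverts $p$, the sequence $W$ is product-one, and it is an atom by the first case. So $j=0$, and the length is $2n+1$.
\end{proof}

\begin{example}\label{ex1}
Suppose that $\alpha\in G$ has infinite order and $x\alpha x^{-1}=\alpha^{-1}$. Then the Structure Theorem for Sets of Lengths fails for $\B(\{x,x^{-1},\alpha^{-1},\alpha,\alpha^3,\alpha^9\})$.
\end{example}

\begin{proof}
Let $n\equiv4\bmod 6$, $C=[x]+[x^{-1}]$, and $S=C+n([\alpha]+[\alpha^3]+[\alpha^9])+12n[\alpha^{-1}]$. A factorization of $S$ consists of atoms $[\alpha^a]+a[\alpha^{-1}]$ and one atom
\[
U=C+i[\alpha]+j[\alpha^3]+k[\alpha^9]+l[\alpha^{-1}],\qquad i+3j+9k-l=n,\quad i,j,k\le n .
\]
Every such atom occurs. So $\LL(S)=3n+1-L$, where $L$ is the set of values of $i+j+k$.

A sequence of this form is product-one if and only if some signed sum of its exponents vanishes. Taking $k=l=0$ and $j$ even, we find $n-2j\in L$ for all even $j\in[0,n/3]$. Taking $i=2$, $l=1$, and $k$ even, we get a product-one sequence. It is an atom, because removing $[\alpha]+[\alpha^{-1}]$ leaves exactly one exponent prime to $3$. So $L$ contains the odd numbers $(n+5)/3-2k$ for all even $k\in[0,(n-1)/9]$.

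Let $U$ be an atom with $i+j+k$ odd. Then $l$ is odd. Any list of threes and nines has a signed sum of absolute value at most $9$. Hence a sequence of the above shape is product-one whenever $i+l\ge9$ and $i+j+k+l$ is even. If $i+l\ge18$, we could therefore split off $[\alpha]+[\alpha^{-1}]$ from $U$ when $i>0$, and some $[\alpha^a]+a[\alpha^{-1}]$ when $i=0$. Thus $i+l\le17$, and $L$ has no odd element above $n/3+17$. Since $n\in L$, this contradicts \eqref{st} for large $n$.
\end{proof}

\section{On groups satisfying the Tits alternative}\label{5}

We say that $G$ satisfies the \emph{Tits alternative} if each finitely generated subgroup is virtually solvable or contains a non-abelian free group. This holds for solvable groups, hyperbolic groups, and linear groups over any field \cite{Ti}. Our main results are the following.

\begin{theorem}\label{main}
Let $G$ satisfy the Tits alternative. Each condition on $H$ below is understood to hold for all $H=\B(G_0)$ with $G_0\subseteq G$ finite.
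\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item $H$ is $v$-noetherian.
\item $\omega(H,U)<\infty$ for all $U\in H$.
\item $\delta(G)\le2$.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item $H$ is $v$-noetherian and $\mathsf c(H)<\infty$.
\item $H$ is $v$-noetherian and $\Delta(H)$ is finite.
\item $\delta(G)\le1$.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item $H$ is finitely generated.
\item $H$ is $v$-noetherian and satisfies the Structure Theorem for Sets of Lengths.
\item $\delta(G)=0$, that is, $G'$ is torsion.
\end{enumerate}
\item Suppose that the finitely generated virtually solvable subgroups of $G$ are virtually torsion-free, as is the case for linear groups in characteristic zero. Then ``$v$-noetherian'' may be omitted in 2 and 3.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{monster}
There is a finitely generated group $G$ with $\delta(G)=\infty$ such that $\B(G_0)$ is $v$-noetherian for every finite $G_0\subseteq G$.
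\end{theorem}

We say that a group has $(\Omega)$ if it satisfies condition 1(b), and that it has $(\Delta)$ if $\Delta(\B(G_0))$ is finite for all its finite subsets $G_0$. Both properties pass to subgroups. We prepare the proof of Theorem \ref{main} with four lemmas and a proposition. Theorem \ref{monster} is proved at the end of the section.

\begin{lemma}\label{gap}
Let $x\in G$ normalize a subgroup $N$, with $x^2\notin N$. Let $k\in N$ and $S\in\F(N)$, and put $C=[x]+[x^{-1}]$ and $V=[k]+[k^{-1}]$. Suppose that
\begin{enumerate}
\item[(i)] $\B(\supp(S+V))=\N_0V$;
\item[(ii)] for each $n\in\N$, the sequence $nS+2C$ is product-one, and so is $nS+C+jV$ for some $j\in\N$;
\item[(iii)] $0$ does not lie in the Minkowski sum, over the terms $g$ of $S$, of the real segments joining $\bar g$ to $x\bar g$.
\end{enumerate}
Then $G$ has neither $(\Omega)$ nor $(\Delta)$.
\end{lemma}

\begin{proof}
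Let $H=\B(\supp(S+V+C))$ and $B_{n,j}=nS+2C+jV$ for $j\in\Z$. Let $a_n\le0$ be the least $j$ with $B_{n,j}\in H$. Let $b_n$ be the least $j$ for which $B_{n,j}$ is a sum of two elements of $H$, each containing $C$. It exists by (ii).

If $T\in\F(N)$ and $C+T$ is product-one, then one can choose $\bar g$ or $x\bar g$ for each term $g$ of $T$ so that the sum is zero. If $b_n$ were bounded above for infinitely many $n$, then dividing by $n$ and passing to the limit would contradict (iii). So $b_n\to\infty$. By \eqref{om}, applied to $nS+C$, we have $b_n\le\omega(H,C)$, whence $\omega(H,C)=\infty$.

Let $b_n>0$ and consider a factorization of $B_{n,b_n}$. Since $x^2\notin N$, each atom contains $x$ and $x^{-1}$ equally often, and the atoms without $x$ equal $V$. If two atoms contain $x$, then there is no further atom, by the minimality of $b_n$. Otherwise the atom containing $x$ is some $B_{n,j}$, and this is an atom precisely for $j=a_n$. Hence $\LL(B_{n,b_n})=\{2,b_n-a_n+1\}$.
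\end{proof}

\begin{lemma}\label{free}
\begin{enumerate}
\item A group with $(\Omega)$ or $(\Delta)$ has no non-abelian free subgroup.
\item If $G$ has $(\Delta)$ and $x\in G$ normalizes a torsion-free abelian subgroup $N$, then $x^2$ centralizes $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,k$ in any group, put $k_i=x^ikx^{-i}$ and $S=[k_{-1}^{-1}]+[k_1]$. Condition (ii) of Lemma \ref{gap} holds, because
\[
k_1^n\,x^2k_{-1}^{-n}x^{-2}=1\quad\text{and}\quad k_1^nk^n\,x\,k_{-1}^{-n}k^{-n}x^{-1}=1 .
\]

1. If $x,k$ are free generators, let $N$ be generated by the $k_i$. The $\bar k_i$ are linearly independent, so (i) and (iii) hold as well.

2. Let $y$ be a power of $x$ and $1\ne k\in N$. Either $y^2$ centralizes $N$, or the sequence $S$ formed from $y$ and $k$ violates (i) or (iii). In each case $f(y)\bar k=0$ for a nonzero real polynomial $f$ of the form
\[
cX^2+bX-a\quad(a,c\ge0)\qquad\text{or}\qquad(X-1)(cX^2+X+a)\quad(0\le a,c\le1).
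\]
Such a polynomial has at most one positive root, counted with multiplicity, and each non-real root $\zeta$ has $\operatorname{Re}\zeta\le-|\zeta|/2$.

It follows that each $\bar k$ lies in a finite-dimensional $x$-invariant subspace. Taking $y=x$ and $y=x^2$, we see that every non-real eigenvalue of $x$ has argument $\pm2\pi/3$. So all eigenvalues of $x^6$ are positive. Taking $y=x^6$, we conclude that every $\bar k$ is an eigenvector of $x^6$. Thus $x^6$ acts as a scalar $u/v$ with $u,v\in\N$. If $u\ne v$, then Lemma \ref{gap} applies to $x^6$, any $k\neq1$, and $S=u^2[k]+v^2[k^{-1}]$, with $j=nuv$. Hence $x^6$ acts trivially.

If $y=x^2$ acts nontrivially, choose $k\ne1$ with $(1+y+y^2)\bar k=0$, and put $g=k^{-1}yky^{-1}$. The pairs $\bar g,\bar k$ and $\bar g,y\bar g$ are linearly independent, and
\[
g^nyg^nyg^ny^{-2}=1=g^{3n}k^{3n}yk^{-3n}y^{-1}.
\]
So Lemma \ref{gap} applies to $y$, $k$, and $S=3[g]$, a contradiction.
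\end{proof}

The next lemma uses the standard device of averaging a Lipschitz function on an amenable group to obtain a homomorphism.

\begin{lemma}\label{dense}
Let $G_0$ be a finite subset of an amenable group, let $B\in H=\B(G_0)$ have support $G_0$, and let $T\in\B(G_0)^*$. For every rational $\varepsilon>0$, some positive multiple of $T+\varepsilon B$ lies in $H$.
\end{lemma}

\begin{proof}
Otherwise $T+\varepsilon B$ lies in the real span of $H$, but not in its convex cone. So there is a linear form $\theta$ on $\R^{G_0}$, nonnegative and not identically zero on $H$, with $\theta(T+\varepsilon B)\le0$. By \eqref{div} we have $\theta(B)>0$, and hence $\theta(T)<0$.

For $h\in\langle G_0\rangle$ put $f(h)=\inf\{\theta(S):S\in\F(G_0),\,h\in\pi(S)\}$. This is finite, since adding a fixed sequence with product $h^{-1}$ to $S$ gives an element of $H$. Also $f$ is subadditive, so $-f(a^{-1})\le f(ha)-f(h)\le f(a)$. Let $\phi(a)$ be the value of a right invariant mean on $h\mapsto f(ha)-f(h)$. Then $\phi$ is a homomorphism to $\R$ with $\phi\le f$. For $a\in\pi(T)\subseteq\langle G_0\rangle'$ we get $0=\phi(a)\le\theta(T)<0$, a contradiction.
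\end{proof}

\begin{lemma}\label{key}
Let $G$ be a quotient, by a normal torsion subgroup, of an amenable group with $(\Omega)$. Let $N\subseteq G$ be a subgroup, let $c_1\cdots c_r=1$ in $G$, and put $C=\sum[c_j]$ and $p_j=c_1\cdots c_j$. Let $g\in N$ be such that $\bar g$ is a rational combination of the vectors
\[
\bar k-\overline{p_jkp_j^{-1}},\qquad 1\le j\le r,\quad k\in N\cap p_j^{-1}Np_j .
\]
Then there is $V\in\F(N)$ such that, for every $\varepsilon>0$, some sequence $C+n[g]+lV$ with $1\le l\le\varepsilon n$ is product-one.
\end{lemma}

\begin{proof}
Replacing $N$ by its full preimage does not change $N_\Q$, and the relation $c_1\cdots c_r=1$ can be lifted. So we may assume that $G$ itself has $(\Omega)$. There are $e\in\N$ and $k_j\in N\cap p_j^{-1}Np_j$ with $g^e\equiv\prod_jk_j(p_jk_j^{-1}p_j^{-1})$ modulo $N'$. Put $R=\sum_j([k_j]+[p_jk_j^{-1}p_j^{-1}])$. Since $c_1k_1^n\cdots c_rk_r^n=\prod_jp_jk_j^np_j^{-1}$, all $C+nR$ are product-one.

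Let $R^-$ consist of the inverses of the terms of $R$. Then $e[g]+R^-+Z$ is product-one for some sum $Z$ of pairs $[y]+[y^{-1}]$ with $y\in N$, and we may include the pair with $y=g$. Put $V=R+R^-+Z$, $G_0=\supp(C+V)$, and $H=\B(G_0)$. Then $V\in H$ and $C+ne[g]+nV\in H$ for all $n$. In particular, $e[g]\in\B(G_0)^*$.

By Lemma \ref{dense}, $ne[g]+l(C+V)\in H$ for some $n,l\in\N$ with $l/n$ arbitrarily small. For $S=C+ne[g]+lV$, we have $S+lC\in H$ and $S+nV\in H$. Now \eqref{om} gives $C+ne[g]+l(1+\omega(H,C))V\in H$.
\end{proof}

\begin{proposition}\label{struct}
Let $G$ be finitely generated and virtually solvable. Suppose that $G$ has $(\Omega)$, or that $G$ is virtually torsion-free and has $(\Delta)$. Then there are an integer $d\ge\delta(G)$, distinct nontrivial homomorphisms $\chi_1,\dots,\chi_d\colon G\to\{\pm1\}$, and a basis $\alpha_1,\dots,\alpha_d$ of a free abelian subgroup such that
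\[
y\alpha_iy^{-1}=\alpha_i^{\chi_i(y)}\quad\text{for all }y\in G.
\]
If $G$ has $(\Omega)$, then $d\le2$.
\end{proposition}

\begin{proof}
Let $O$ be the largest normal torsion subgroup of $G$. Then $G/O$ has no nontrivial normal torsion subgroup. Under the second hypothesis, $O$ is finite.

\smallskip\noindent\textbf{Step 1.} \emph{If $x\in G/O$ normalizes a torsion-free abelian subgroup $N$, then $x^2$ centralizes $N$.}

Under the second hypothesis, intersect the preimage of $N$ with a torsion-free normal subgroup of finite index in $G$. The intersection maps isomorphically onto a subgroup of finite index in $N$, and Lemma \ref{free}.2 applies.

Under $(\Omega)$, let $0\ne\bar g\in(x-1)N_\Q$. Lemma \ref{key}, with $C=[x]+[x^{-1}]$, gives $n_0\bar g+n_1x\bar g=O(l)$ with $n_0,n_1\ge0$ and $n_0+n_1=n$. Letting $\varepsilon\to0$, we get $x\bar g=\zeta\bar g$ with $\zeta<0$. If $\zeta\ne-1$, then $\bar g\in(x^2-1)N_\Q$, and the same argument for $x^2$ gives $\zeta^2<0$, which is absurd. Hence $(x+1)(x-1)=0$ on $N_\Q$.

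\smallskip\noindent\textbf{Step 2.} \emph{A maximal abelian normal subgroup $A$ of $G/O$ contains all squares.}

The group $A$ is torsion-free, so its centralizer contains all squares by Step 1. Suppose that the centralizer is larger than $A$. By virtual solvability, it contains a normal subgroup $B\supsetneq A$ of $G/O$ with $B/A$ finite or abelian. In the first case, $B'$ is finite by Schur's Theorem, and hence trivial. In the second case, $B$ is nilpotent of class at most two, and hence torsion-free. For $x,y\in B$, Step 1 applied to $\langle A,y\rangle$ gives $[x,y]^2=[x^2,y]=1$. So $B$ is abelian in both cases, a contradiction.

Thus $A$ has finite index and is free abelian of finite rank. We have $A_\Q=M_0\oplus M_1\oplus\dots\oplus M_d$, where $G$ acts trivially on $M_0$, and acts on the nonzero spaces $M_1,\dots,M_d$ by distinct nontrivial sign characters $\chi_1,\dots,\chi_d$.

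\smallskip\noindent\textbf{Step 3.} \emph{If $G$ has $(\Omega)$, then $d\le2$.}

Otherwise there are $s,t\in G/O$ on which $(\chi_1,\chi_2,\chi_3)$ takes the values $(-1,-1,1)$ and $(1,-1,-1)$. Choose $g\in A$ with $\bar g=v_1+v_2+v_3$, where $0\ne v_i\in M_i$. Lemma \ref{key} applies to $N=A$ and $C=[s]+[t]+[(st)^{-1}]$. In any ordering of $C$, the three partial products act on $v_1,v_2,v_3$ by three different sign vectors, each with an even number of minus signs. Any three such vectors are linearly independent, and hence so are the three images of $\bar g$. But the lemma gives a nonnegative combination of these images, with coefficient sum $n$, of size $O(l)$. This is impossible for small $\varepsilon$.

\smallskip\noindent\textbf{Step 4.} \emph{Let $i\ge1$ and $\chi=\chi_i$, and let $g\in G$ map to a nonzero element of $A\cap M_i$. Then there is $m\in\N$ with $yg^my^{-1}=g^{\chi(y)m}$ for all $y\in G$.}

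The group $O$ has a finite series of normal subgroups of $G$ with finite or abelian factors. We descend along it, replacing $g$ by powers and working in the corresponding quotients of $G$. So we may assume that $ygy^{-1}\in Jg^{\chi(y)}$ for all $y$, where $J$ is a normal torsion subgroup that is finite or abelian.

It suffices to show that every $t\in J$ commutes with a positive power of $g$. Indeed, the conjugates of $t$ under $\langle g\rangle$ then generate a finite group $F$. If $g^e$ centralizes $F$, then $(tg)^{e|F|}=g^{e|F|}$. We apply this to $tg=yg^{\chi(y)}y^{-1}$ for the finitely many generators $y$.

Suppose that $t\in J$ commutes with no positive power of $g$. Then $J$ is infinite and abelian, so we are in the case $(\Omega)$ and Lemma \ref{key} is available. View $J$ as a $\Z[X^{\pm1}]$-module, where $X$ is conjugation by $g$. Choose $x$ with $\chi(x)=-1$ and write $xg^{-1}x^{-1}=t_0g$. Conjugation by $x$ is semilinear with respect to $X\mapsto X^{-1}$. Let $J_0$ be the submodule generated by $t$ and $t_0$, and let $J_1=J_0+xJ_0x^{-1}$.

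The module $J_1$ is infinite, finitely generated, and killed by a positive integer. So $J_1/pJ_1$ is infinite for some prime $p$, and there is a nonzero module homomorphism $\psi\colon J_1\to\mathbb F_p[X^{\pm1}]$. Extend it by $\psi(g)=(0,1)$ to a homomorphism from $J_1\langle g\rangle$ to the lamplighter group $\mathbb F_p[X^{\pm1}]\rtimes\Z$. Choose $u\in J_0$ such that $a=\psi(u)$ and $b=\psi(xux^{-1})$ are not both zero. For large $s\in\N$, put $m=7s$, $f=1+X^s+X^{3s}$, and $h=(fu)g^m$. Then $h_1=\psi(h)$ and $h_2=\psi(xh^{-1}x^{-1})$ have the form $h_j=(f_j,m)$, where
\[
f_1=af(X),\qquad f_2\equiv c(1+X+\dots+X^{m-1})-bf(X^{-1})\pmod{X^m-1}
\]
for some $c\in\mathbb F_p$.

Modulo $X^m-1$, these polynomials are not cyclic shifts of each other. If $c\ne0$ or $ab=0$, their supports have different sizes. Otherwise their supports consist of clusters of bounded diameter near $\{0,s,3s\}$ and $\{0,-s,-3s\}$, and $\{0,1,3\}$ is not a translate of $\{0,-1,-3\}$ modulo $7$.

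Put $N=J_0\langle g\rangle$. Then $N_\Q$ is spanned by $\bar g-\overline{xgx^{-1}}=2\bar g$, so Lemma \ref{key} applies to $h$ and $C=[x]+[x^{-1}]$. It gives a relation $w_1=xw_2^{-1}x^{-1}$. After applying $\psi$, the left side is a word in $h_1$ and the right side is a word in $h_2$, apart from $O(l)$ exceptional letters from a fixed finite set. There are $n$ non-exceptional letters in total.

Read each word from left to right with a cursor starting at $0$. A letter $(q,e)$ read at position $j$ adds $X^jq$ and moves the cursor to $j+e$. Let $R$ bound $|e|$ and the absolute values of the exponents of $q$ for all letters. Mark $0$, the common final position $mn/2+O(l)$, and all positions where an exceptional letter is read. For small $\varepsilon$, there is an interval $I$ of $m$ integers, between $0$ and the final position, at distance more than $2R$ from all marks.

No exceptional letter moves the cursor into or across the $R$-neighbourhood of $I$, and all other letters move it to the right. So each word crosses this neighbourhood exactly once, within a run of letters $h_j$. Its coefficients on $I$ are therefore a cyclic shift of those of $f_j$ modulo $X^m-1$. Since both words represent the same element, this is a contradiction.

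\smallskip\noindent\textbf{Step 5.} \emph{Conclusion.}

Let $N$ be the preimage of $A$ in $G$. By Step 4, each $M_i$ with $i\ge1$ has a basis represented by elements $g\in N$ with $ygy^{-1}=g^{\chi_i(y)}$ for all $y$. Let $\alpha_i$ be one of them. All these elements are central in $N$, and they generate a normal subgroup $B$ of $G$ that embeds into $M_1\oplus\dots\oplus M_d$.

Let $N_0$ be the kernel of $N\to M_0$. Then $N_0/B$ is torsion, and $N/N_0$ is central of finite index in $G/N_0$. By Schur's Theorem, $K=G/B$ has torsion commutator subgroup. Since $G/N$ is finite, $H^2(G/N,M_i)=0$, so the projection $N\to M_i$ extends to a homomorphism $G\to D_i=M_i\rtimes\{\pm1\}$. The resulting map $G\to K\times D_1\times\dots\times D_d$ is injective, whence $\delta(G)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In 1--3, the implications (c) $\Rightarrow$ (a) follow from Theorem \ref{alg}, Theorem \ref{arith}, and Proposition \ref{tame}. The implications (a) $\Rightarrow$ (b) hold for all the monoids considered in Section \ref{2}.

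Each condition (b) implies $(\Omega)$. Without ``$v$-noetherian'', conditions 2(b) and 3(b) still imply $(\Delta)$. In either case, all finitely generated subgroups of $G$ are virtually solvable by Lemma \ref{free}.1. Thus Proposition \ref{struct} applies to each of them, also in the setting of 4. Under 1(b), it gives $d\le2$. If $d\ge2$, then $(\chi_1,\chi_2)$ maps onto $\{\pm1\}^2$, and Example \ref{ex2} gives an infinite set of distances. If $d\ge1$, then Example \ref{ex1} violates the Structure Theorem. So (b) $\Rightarrow$ (c) holds in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monster}]
We use the method of iterated quotients of Ol'shanskii \cite{Ol} and Osin \cite{Os10}. Let $E=\langle\alpha,\tau\rangle$ be infinite dihedral, with $\tau^2=1$ and $\tau\alpha\tau=\alpha^{-1}$. Let $\Gamma_0=E*\langle z\rangle$ with $z$ of infinite order, and let $Y=\{\alpha^{\pm1},\tau,z^{\pm1}\}$.

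In a quotient of $\Gamma_0$ into which $E$ embeds, let $B_R$ be the set of elements represented by words of length at most $R$ over the alphabet $Y\sqcup E$. Let $E_R$ be the set of elements of $E$ represented by such a word in which no prefix with value in $E$, including the empty one, is followed by an $E$-letter. If all $E_R$ are finite, then $E\cap hEh^{-1}$ is finite for every $h\notin E$, since it lies in some $E_R$.

Call such a quotient $\Gamma$ \emph{admissible} if $z\notin E$ and $\Gamma$ is hyperbolic relative to $E$. An element is \emph{loxodromic} if it has infinite order and is not conjugate into $E$. The group $\Gamma_0$ is admissible. The following holds for every admissible $\Gamma$ and every $R\in\N$.
\begin{enumerate}
\item[(R1)] The set $E_R$ is finite \cite[Corollary 4.27 and Proposition 4.28]{DGO}.
\item[(R2)] If $h\notin E$, then $he$ is loxodromic for all but finitely many $e\in E$ \cite[Lemma 4.4]{Os06}.
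\item[(R3)] Let $L$ be a subgroup that is not virtually cyclic, contains a loxodromic element, and normalizes no nontrivial finite subgroup. Then there is an admissible quotient onto which $L$ surjects and into which $B_R$ injects. Indeed, $L$ is suitable by \cite[Lemma 3.3 and Proposition 3.4]{AMO}. The quotient is that of \cite[Theorem 2.4]{Os10}, and \cite[Lemma 5.1]{Os10} gives injectivity on $B_R$.
\item[(R4)] If $f$ is loxodromic, then there is an admissible quotient in which $f$ has finite order and into which $B_R$ injects.
\end{enumerate}
To obtain (R4), let $F$ be the maximal virtually cyclic subgroup containing $f$. Then $\Gamma$ is hyperbolic relative to $\{E,F\}$ \cite[Corollary 1.7]{Os06}. So $F$ is hyperbolically embedded with respect to $Y\cup E$, and also with respect to $B_R$, since this changes the relevant metrics by a factor of at most $R$. Kill a sufficiently deep normal subgroup $\langle f^n\rangle$ of $F$. The quotient is hyperbolic relative to $E$ and a finite group \cite[Theorem 1.1]{Os07}, and $B_R$ injects by \cite[Theorem 7.15(c)]{DGO}.

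Let $k\neq0$ and $h\notin E$. Then $L=\langle\alpha^k,h\rangle$ satisfies the hypotheses of (R3). It contains a loxodromic element by (R2). It is not virtually cyclic, since $h$ normalizes no infinite subgroup of $E$. A finite subgroup normalized by $\alpha^k$ commutes with a nontrivial power of $\alpha$, so it lies in $E$, and hence is trivial. Apply (R3), and then apply (R4) to $h\alpha^{kn}$ for a large $n$. In the resulting quotient, $\alpha^k$ and $h$ generate the group as a monoid.

Now enumerate all pairs $(k,h)$ and all elements $f$ of $\Gamma_0$. Treat them in turn: perform the step just described if the current image of $h$ is outside $E$, and apply (R4) if the current image of $f$ is loxodromic. Make the $i$th quotient map injective on $B_i$. The direct limit $G$ contains $E$, has $z\notin E$, and has the following properties.
\begin{enumerate}
\item[(P1)] Every element of infinite order is conjugate into $\langle\alpha\rangle$.
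\item[(P2)] If $k\ne0$ and $h\notin E$, then $\alpha^k$ and $h$ generate $G$ as a monoid.
\item[(P3)] Every $E_R$ is finite, since $B_R$ stabilizes at a finite stage.
\end{enumerate}
If $\delta(G)<\infty$, then a power $\alpha^k\neq1$ of $\alpha^2\in G'$ lies in an abelian normal subgroup. It then commutes with $z\alpha^kz^{-1}$, which lies outside $E$ by (P3). By (P2), $G$ would be abelian. Hence $\delta(G)=\infty$.

Let $G_0\subseteq G$ be finite and $H=\B(G_0)$. It remains to verify the hypothesis of Lemma \ref{cell}.2. Let $(S_n)$ be a sequence in $H$. Passing to a subsequence, we may write $S_n=C+T_n$, where $C$ is fixed, $T_1\le T_2\le\dots$ lie in $\F(X)$ for some $X\subseteq G_0$, and the multiplicity in $T_n$ of each element of $X$ tends to infinity.

\smallskip\noindent\textbf{Case 1:} Each $g\in X$ of infinite order is inverted by an involution lying in $\pi(R_g)$ for some $R_g\in\F(X)$.

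Then $2R_g+2j[g]\in H$ for all $j\ge0$. Let $m$ be an even common multiple of the finite orders of elements of $X$, and put $V=m\sum R_g$. Then $V+m\F(X)\subseteq H$. We may assume that all $T_n$ are congruent modulo $m$. Then almost all $S_n$ lie in the cell $S_1+V+m\F(X)\subseteq H$.

\smallskip\noindent\textbf{Case 2:} Some $g\in X$ of infinite order is not inverted in this way.

By (P1), we may conjugate $G_0$ so that $g\in\langle\alpha\rangle$. Then $X\subseteq E$ by (P2), and hence $X\subseteq\langle\alpha\rangle$. We may assume that $C\ne0$, since $\B(X)$ is a cell, and that all $T_n$ are congruent modulo $2$.

For a given $n$, write a product-one relation of $S_n$ as $a_1c_1\cdots a_rc_r=1$. Here the $c_i$ are the terms of $C$, and each $a_i\in\langle\alpha\rangle$ is a product of terms of $T_n$. Partition the indices $i$ according to the coset $a_1c_1\cdots a_{i-1}c_{i-1}E$. For a class $i_1<\dots<i_s$, a cyclic shift of the relation reads
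\[
a_{i_1}e_1\cdots a_{i_s}e_s=1,
\]
where the $e_j$ are the products of the intermediate blocks. Spell the $c_i$ over $Y$ and regard the $a_i$ as $E$-letters. By the definition of the classes, all $e_j$ lie in $E_R$, with $R$ depending only on $C$.

Suppose that, for some $n$, one of the $e_j$ lies outside $\langle\alpha\rangle$. Then $we_jw=e_j$ for all $w\in\langle\alpha\rangle$. So the cell $S_n+2\F(X)$ lies in $H$, and it contains all later members of the sequence. Otherwise, for each class, $a_{i_1}\cdots a_{i_s}=(e_1\cdots e_s)^{-1}$ lies in a fixed finite set by (P3). Then the product of $T_n$ takes only finitely many values, and we may assume that it is constant. Now all $S_n$ lie in the cell $S_1+\B(X)\subseteq H$.

By Lemma \ref{cell}, $H$ is $v$-noetherian.
\end{proof}

\end{document}
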